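\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ai}{\mathfrak{D}}
\newcommand{\dl}{\delta}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
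\newcommand{\les}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of shallow-water convergence of ILW]
{A short proof of shallow-water convergence for the intermediate long wave equation in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapouto, Li, Oh, and Zhao proved that $L^2$-solutions of the scaled intermediate long wave equation (ILW) converge to solutions of the Korteweg-de Vries equation (KdV) as the depth tends to zero, on the real line and on the circle. We give a short proof of their theorem that needs neither equicontinuity nor an iteration of normal form reductions. Applying the resolvent of the Lax operator to the solution shows that every weak limit solves KdV. The limit is identified by one energy estimate for its Gardner transform, and conservation of the $L^2$-norm makes the convergence strong. The two geometries are treated at once.
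\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC:1}

\subsection{The intermediate long wave equation}

Let $\M$ be $\R$ or $\T=\R/2\pi\Z$. Internal waves in a stratified fluid of depth $\dl>0$ are modeled \cite{Jo,KKD} by the intermediate long wave equation (ILW)
\[
\dt u-\mathcal G_\dl\dx^2u=\dx(u^2),\qquad u:\R\times\M\to\R,
\]
where $\mathcal G_\dl$ has the symbol $-i(\coth(\dl\xi)-\frac1{\dl\xi})$. For small depth, the natural unknown is $v(t,x)=\frac3\dl u(\frac3\dl t,x)$. It solves the scaled ILW
\begin{equation}\label{sILW}
\dt v=\dx(\LL_\dl v+v^2),
\qquad
\LL_\dl(\xi)=\tfrac3\dl\big(\xi\coth(\dl\xi)-\tfrac1\dl\big),
\end{equation}
where a Fourier multiplier and its symbol are denoted by the same letter. Since $\LL_\dl(\xi)\to\xi^2$ as $\dl\to0$, the formal limit is the Korteweg-de Vries equation (KdV)
\begin{equation}\label{KDV}
\dt v+\dx^3v=\dx(v^2).
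\end{equation}
The convergence of the symbols is far from uniform: $\LL_\dl$ grows only linearly for $|\xi|\gg\dl^{-1}$.

\subsection{Known results}

The solutions that we compare are provided by the following theorem. Part (i) is due to Chapouto, Li, Oh, and Pilod \cite[Theorem 1.1]{CLOP}; see also \cite{ABFS} for smooth data and \cite{IS} for the real line. Part (ii) is due to Bourgain \cite{Bo}.

\begin{oldtheorem}\label{THM:A}
Let $\M=\R$ or $\T$.

\noindent\textup{(i)} For each fixed $\dl>0$ and $s\ge0$, the equation \eqref{sILW} is globally well-posed in $H^s(\M)$. In particular, data in $H^\infty$ give solutions in $C^1(\R;H^\infty)$, and the solution map is continuous from $L^2$ to $C([-T,T];L^2)$ for every $T>0$.

\noindent\textup{(ii)} The equation \eqref{KDV} is globally well-posed in $L^2(\M)$. Its solutions lie in $C(\R;L^2)$, satisfy \eqref{KDV} as distributions, and have constant $L^2$-norm.
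\end{oldtheorem}

Apart from textbook analysis, this is the only result that we use without proof. It contains no information that is uniform in $\dl$.

In the deep-water limit $\dl\to\infty$, convergence in $L^2$ to the Benjamin-Ono equation was shown in \cite{CLOP} by a perturbative argument that degenerates as $\dl\to0$. The shallow-water limit was justified for $H^2$-data by Abdelouhab, Bona, Felland, and Saut \cite{ABFS}, and down to $H^{\frac12}$ by Li \cite{Li}. Chapouto, Li, Oh, and Zhao \cite{CLOZ} then reached $L^2$. They control high frequencies by an equicontinuity estimate, derived from the perturbation determinant of Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV}. They control low frequencies by an infinite iteration of normal form reductions, whose tree-indexed terms are estimated separately on $\T$ and on $\R$. The later work \cite{CHLO} treats a frequency-truncated version of \eqref{sILW} on $\R$ without integrability.

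\subsection{Main result}

Our purpose is to give a short proof of the main theorem of \cite{CLOZ}.

\begin{theorem}\label{THM:1}
Let $\M=\R$ or $\T$, and suppose that $v_{0,\dl}\to v_0$ in $L^2(\M)$ as $\dl\to0$. Let $v_\dl$ and $v$ be the solutions of \eqref{sILW} and \eqref{KDV} given by Theorem~\ref{THM:A}, with initial data $v_{0,\dl}$ and $v_0$, respectively. Then, for every $T>0$,
\[
\lim_{\dl\to0}\ \sup_{|t|\le T}\|v_\dl(t)-v(t)\|_{L^2}=0.
\]
\end{theorem}

Both equations conserve the $L^2$-norm, so it is enough to prove weak convergence. From now on, $I=[-T,T]$.

\begin{definition}
A \emph{weak solution} of KdV on $I$ is a real-valued, weakly continuous (hence bounded) function $v:I\to L^2(\M)$ such that, for every $t\in I$,
\[
v(t)=v(0)+\int_0^t\dx(v^2-\dx^2v)\,dt'\qquad\text{in }H^{-3}(\M).
\]
\end{definition}

Theorem \ref{THM:1} is deduced in Section \ref{SEC:PF} from the next two propositions.

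\begin{proposition}\label{PROP:lim}
Let $\dl_n\to0$, and let $v_n\in C^1(I;H^\infty)$ be real solutions of \eqref{sILW} with $\dl=\dl_n$ and $\sup_n\|v_n(0)\|_{L^2}<\infty$. Then there is a weak solution $v_*$ of KdV on $I$ such that, along a subsequence,
\begin{equation}\label{weak}
\sup_{t\in I}|\ip{v_n(t)-v_*(t)}{f}|\longrightarrow0\qquad\text{for every }f\in L^2(\M).
\end{equation}
\end{proposition}

\begin{proposition}\label{PROP:uniq}
Two weak solutions of KdV on $I$ with the same initial value coincide.
\end{proposition}

Proposition \ref{PROP:lim} is the main new point, and it is proved in Section \ref{SEC:lim}. The obstacle is that $v_n^2$ need not converge weakly to $v_*^2$. To get around it, we put $q=v/3$ and follow the evolution of
\[
\kk^2(L+\kk^2)^{-1}q,\qquad 1\ll\kk\ll\dl^{-1},
\]
where $L$ is the Lax operator. This function is close to $Jq$, where $J$ is a linear approximate identity that gains one derivative. The Lax equation shows that, up to a small error, its flux contains $q\cdot Jq$ in place of $q^2$ (Lemma \ref{LEM:key}). This product does pass to weak limits.

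Proposition \ref{PROP:uniq} is not new. Unconditional uniqueness for KdV in $L^2$ is due to Zhou \cite{Zh} on $\R$ and to Babin, Ilyin, and Titi \cite{BIT} on $\T$. Since the normal form analysis of \cite{CLOZ} is closely related to that result, we do not quote it. Section \ref{SEC:uniq} gives a short proof for both geometries. It measures the difference of two Gardner transforms in $H^{-\frac12}$, where a single cubic correction to the energy suffices.

\begin{remark}[Sources of the ideas]
(i) The Lax pair is that of Gibbons and Kupershmidt \cite{GK} and of \cite{HKV}, and our verification of it follows \cite[Section 3]{HKV}. Its KdV limit is computed by Perry and Wu \cite{PW}. The KdV limit of the Jost solutions is studied by Killip, Vi\c{s}an, and Wu \cite{KVW}. Using a resolvent as a change of unknown is an idea of Killip and Vi\c{s}an \cite{KV}. The function $(L+\kk^2)^{-1}q$ is the analogue of the gauge used for the Benjamin-Ono equation by Killip, Laurens, and Vi\c{s}an \cite{KLV}. Passing from weak to strong convergence by a conservation law is classical; see \cite{Ba,AL} for recent uses in integrable equations.

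(ii) The Gardner transform comes from \cite{MGK}. It is used for uniqueness questions on $\R$, together with local smoothing, in \cite{KKL,Ou}. Weak solutions are regularized through a forced KdV equation in \cite{CKV}, and modified energies yield unconditional uniqueness for the modified KdV equation in \cite{MPV}. Our last step combines the Brezis-Gallou\"et inequality \cite{BG} with Osgood's lemma, in the manner of Yudovich \cite{Yu}.
\end{remark}

\begin{remark}
The proof also covers weakly convergent data. If $v_{0,\dl}\rightharpoonup v_0$ in $L^2$, then the first paragraph of the proof in Section \ref{SEC:PF} shows that $v_\dl(t)\rightharpoonup v(t)$, uniformly for $t\in I$. We do not recover the equicontinuity estimate of \cite{CLOZ}, which holds uniformly for all $t\in\R$ but is not needed for Theorem \ref{THM:1}.
\end{remark}

\section{Preliminaries}\label{SEC:2}

\subsection{Notations}

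The Fourier transform is unitary, and integrals in frequency are sums over $\Z$ when $\M=\T$. We write $D=-i\dx$, $f'=\dx f$, and $\ip fg=\int_\M f\overline g\,dx$; the bracket also denotes the duality between $H^{-s}$ and $H^s$. Functions are identified with the corresponding multiplication operators. We use the embedding $L^1\subset H^{-1}$ and the elementary bound
\begin{equation}\label{prod}
\|fg\|_{H^s}\les\|f\|_{H^1}\|g\|_{H^s},\qquad|s|\le1.
\end{equation}
A \emph{test function} is a real-valued $\phi$ with $\ft\phi\in C_c^\infty(\R)$ if $\M=\R$, and a real trigonometric polynomial if $\M=\T$. Test functions are dense among the real-valued functions in each $H^s$.

\subsection{On the multipliers}

Besides $\LL_\dl$, we need the symbols
\[
A_\dl(\xi)=\frac{e^{-2\dl\xi}-1+2\dl\xi}{2\dl^2},
\qquad
p_\dl(\xi)=6\xi A_\dl(\xi)+\frac3\dl\big(A_\dl(\xi)-\xi^2\big).
\]

\begin{lemma}\label{LEM:mult}
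The following statements hold uniformly in $0<\dl\le1$.

\noindent\textup{(i)} We have $|\LL_\dl(\xi)|\les\min(\xi^2,\dl^{-1}|\xi|)$ and $|\partial_\xi\LL_\dl(\xi)|\les|\xi|$. Moreover, $\LL_\dl(\xi)\to\xi^2$ as $\dl\to0$.

\noindent\textup{(ii)} We have $0\le A_\dl(\xi)\le\xi^2e^{2|\xi|}$, and $A_\dl(\xi)\to\xi^2$ as $\dl\to0$. If $1\le\kk\le\dl^{-1}$, then
\begin{equation}\label{Alow}
A_\dl(\xi)+\kk^2\gtrsim\kk(\kk+|\xi|).
\end{equation}

\noindent\textup{(iii)} With $\beta(\xi,\eta)=3(\xi+\eta)-\dl\LL_\dl(\xi-\eta)$, we have
\begin{equation}\label{symb}
\beta(\xi,\eta)\big(A_\dl(\eta)-A_\dl(\xi)\big)+p_\dl(\xi)-p_\dl(\eta)=(\xi-\eta)\LL_\dl(\xi-\eta).
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $\LL_\dl(\xi)=\frac3\dl\xi\,\ell(\dl\xi)$, where $\ell(x)=\coth x-\frac1x$. The function $\ell$ is smooth, $\ell$ and $\ell'$ are bounded, $\ell(0)=0$, and $\ell'(0)=\frac13$. The claims follow.

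(ii) Taylor's formula gives $A_\dl(\xi)=2\xi^2\int_0^1(1-s)e^{-2\dl\xi s}ds$. This yields the first two claims and $A_\dl(\pm\kk)\ge e^{-2}\kk^2$. As $A_\dl$ is convex and vanishes at $0$, we get $A_\dl(\xi)\ge e^{-2}\kk|\xi|$ for $|\xi|\ge\kk$, and hence \eqref{Alow}. (This convexity argument also appears in \cite[Section 4]{CLOZ}.)

(iii) Let $E(\xi)=e^{-2\dl\xi}$, so that $p_\dl(\xi)=\frac3{2\dl^2}(2\xi+\frac1\dl)E(\xi)+\frac3\dl\xi^2-\frac3{2\dl^3}$. For $\xi\ne\eta$, we have $\coth(\dl(\xi-\eta))(E(\eta)-E(\xi))=E(\eta)+E(\xi)$. Therefore,
\begin{align*}
\beta(\xi,\eta)\,\frac{E(\eta)-E(\xi)}{2\dl^2}
&=\frac3{2\dl^2}\Big[\big(2\eta+\tfrac1\dl\big)E(\eta)-\big(2\xi+\tfrac1\dl\big)E(\xi)\Big],\\
\beta(\xi,\eta)\,\frac{\eta-\xi}\dl
&=\frac3\dl(\eta^2-\xi^2)+(\xi-\eta)\LL_\dl(\xi-\eta).
\end{align*}
The sum of these two identities is \eqref{symb}.
\end{proof}

\section{Proof of shallow-water convergence}\label{SEC:PF}

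\begin{proof}[Proof of Theorem \ref{THM:1}, assuming Propositions \ref{PROP:lim} and \ref{PROP:uniq}]
It suffices to show that every sequence $\dl_n\to0$ has a subsequence along which the conclusion holds. By Theorem \ref{THM:A}\,(i), there are smooth solutions $v_n$ of \eqref{sILW} with $\dl=\dl_n$ such that $\|v_n-v_{\dl_n}\|_{C(I;L^2)}\le\frac1n$. By Proposition \ref{PROP:lim}, a subsequence converges in the sense of \eqref{weak} to a weak solution $v_*$ of KdV, and $v_*(0)=v_0$. Since $v$ is also a weak solution, Proposition \ref{PROP:uniq} gives $v_*=v$.

Integration by parts shows that $\|v_n(t)\|_{L^2}$ is constant. So is $\|v(t)\|_{L^2}$, and hence
\[
\|v_n(t)-v(t)\|_{L^2}^2=\|v_n(0)\|_{L^2}^2-\|v_0\|_{L^2}^2-2\ip{v_n(t)-v(t)}{v(t)}.
\]
We have $\|v_n(0)\|_{L^2}\to\|v_0\|_{L^2}$. Moreover, $v_n-v$ is bounded in $C(I;L^2)$, so \eqref{weak} holds uniformly for $f$ in the compact set $v(I)\subset L^2$. Thus the right-hand side tends to $0$, uniformly on $I$.
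\end{proof}

\section{Weak limits: the resolvent of the Lax operator}\label{SEC:lim}

In this section and the next, we work with $q=v/3$, for which \eqref{sILW} and \eqref{KDV} read
\begin{equation}\label{qeq}
\dt q=\dx(\LL_\dl q+3q^2)\qquad\text{and}\qquad\dt q+q'''=6qq'.
\end{equation}
In the first two subsections, $q\in C^1(I;H^\infty)$ is a real solution of the first equation, with $0<\dl\le1$ and $\|q(t)\|_{L^2}\le K$. We drop the subscript $\dl$ from the multipliers.

\subsection{The Lax pair}

Let $\Lambda=3\dx-i\dl\LL$. This multiplier is skew-adjoint, and by Lemma \ref{LEM:mult}\,(i) it maps $L^2$ to $H^{-1}$ uniformly in $\dl$. Set
\[
L=A+q,\qquad P=ip(D)+B,\qquad B=6q\dx+(\Lambda q),
\]
where $(\Lambda q)$ is multiplication by the function $\Lambda q$. The operator $B=3(q\dx+\dx q)-i\dl(\LL q)$ is skew-symmetric.

Let $X=\{f\in H^\infty:Af\in H^\infty\}$. Since $|p(\xi)|\les_\dl(1+\xi^2)(1+A(\xi))$, both $L$ and $P$ map $X$ into $H^\infty$, and $P$ is skew-symmetric on $X$. As $A(0)=p(0)=0$, they also act on the constant function: $L1=q$ and $P1=\Lambda q$. The Lax equation $\dt L=[P,L]$ takes the following form.

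\begin{lemma}\label{LEM:Lax}
If $g\in X$, and either $f\in X$ or $f=1$, then
\[
\ip{(\dt q)f}{g}=-\ip{Lf}{Pg}-\ip{Pf}{Lg}.
\]
\end{lemma}

\begin{proof}
Expand the right-hand side in powers of $q$. The two terms without $q$ cancel, by Plancherel's identity. The quadratic terms give $\ip{[B,q]f}g=\ip{6qq'f}g$. The Fourier kernel of $B$ is $(2\pi)^{-\frac12}i\beta(\xi,\eta)\ft q(\xi-\eta)$, so the linear terms add up to
\[
\frac i{\sqrt{2\pi}}\iint\Big[\beta(\xi,\eta)\big(A(\eta)-A(\xi)\big)+p(\xi)-p(\eta)\Big]\ft q(\xi-\eta)\ft f(\eta)\overline{\ft g(\xi)}\,d\eta\,d\xi.
\]
Here $\ft f$ is a point mass at $0$ if $f=1$, and each term converges absolutely by the definition of $X$. By \eqref{symb}, the integral equals $\ip{(\LL q)'f}g$. The lemma now follows from \eqref{qeq}.
\end{proof}

\subsection{Smoothing the nonlinearity}

For $1\le\kk\le\dl^{-1}$, let
\[
J=J_\dl=\kk^2(A_\dl+\kk^2)^{-1}.
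\]
By \eqref{Alow}, the symbol of $J$ is $O(\kk/(\kk+|\xi|))$. Hence
\begin{equation}\label{J}
\|J\|_{L^2\to H^1}\les\kk,\qquad\|J\|_{L^2\to L^\infty}\les\kk^{\frac12}.
\end{equation}
It follows that $Q=\kk^{-2}qJ$ has norm $O(K\kk^{-\frac32})$ on $L^2$. Choose $\kk_0=\kk_0(K)\ge1$ so that this norm is at most $\frac12$ whenever $\kk_0\le\kk\le\dl^{-1}$. Since $L+\kk^2=(1+Q)(A+\kk^2)$, the self-adjoint resolvent $R=(L+\kk^2)^{-1}$ then exists, and $\kk^2R-J=-JQ(1+Q)^{-1}$. Thus
\begin{equation}\label{RJ}
\|\kk^2R-J\|_{L^2\to H^1}\les K\kk^{-\frac12}.
\end{equation}
Iterating the identity $Rf=\kk^{-2}J(f-qRf)$ shows that $R$ maps $H^\infty$ into $X$.

\begin{lemma}\label{LEM:key}
Let $\phi$ be a test function and $\kk_0\le\kk\le\dl^{-1}$. Then, for $t\in I$,
\begin{equation}\label{key}
\bigg|\ip{Jq(t)-Jq(0)}\phi+\int_0^t\ip{Jq}{\LL\phi'+3q\phi'}\,dt'\bigg|\le C\big(\kk^{-\frac12}+\dl\kk\big),
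\end{equation}
where $C$ depends only on $K$, $T$, and $\phi$.
\end{lemma}

\begin{proof}
Put $m=Rq$ and $g=R\phi$. Both belong to $X$. Since $\dt R=-R(\dt q)R$, we have $\dt m=R\big((\dt q)(1-m)\big)$. We also have $L(1-m)=\kk^2m$ and $Lg=RL\phi$. Lemma \ref{LEM:Lax} with $f=1-m$ therefore gives the exact identity
\begin{equation}\label{exact}
\begin{split}
\frac d{dt}\ip{Rq}\phi
&=-\kk^2\ip m{Pg}-\ip{\Lambda q-Pm}{Lg}\\
&=\ip{Pm}{(L+\kk^2)g}-\ip{\Lambda q}{Lg}\\
&=-\ip{Rq}{P\phi}-\ip{\Lambda q}{RL\phi}.
\end{split}
\end{equation}

Taking $\eta=0$ in \eqref{symb}, we find that $ip(D)-\Lambda A=\LL\dx$. Consequently,
\begin{equation}\label{Pphi}
\begin{split}
P\phi-\Lambda L\phi
&=\LL\phi'+6q\phi'+\phi\,\Lambda q-\Lambda(q\phi)\\
&=\LL\phi'+3q\phi'+i\dl[\LL,\phi]q.
\end{split}
\end{equation}
In the rest of the proof, constants may depend on $K$, $T$, and $\phi$. By Lemma \ref{LEM:mult}\,(i), we have $|\LL(\xi)-\LL(\eta)|\les1+|\xi|$ when $\xi-\eta$ lies in the support of $\ft\phi$. Young's inequality then gives $\|[\LL,\phi]q\|_{H^{-1}}\les1$. Lemma \ref{LEM:mult}\,(ii) gives $\|L\phi\|_{L^2}\les1$. Hence $\Lambda q$ and, by \eqref{Pphi}, $P\phi$ are $O(1)$ in $H^{-1}$.

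Multiply \eqref{exact} by $\kk^2$. By \eqref{RJ} and the bounds just noted, replacing $\kk^2R$ by $J$ on the right-hand side costs $O(\kk^{-\frac12})$. Since $J$ commutes with $\Lambda$, we obtain
\begin{align*}
\frac d{dt}\ip{\kk^2Rq}\phi
&=-\ip{Jq}{P\phi-\Lambda L\phi}+O(\kk^{-\frac12})\\
&=-\ip{Jq}{\LL\phi'+3q\phi'}+O(\kk^{-\frac12}+\dl\kk).
\end{align*}
The second line uses \eqref{Pphi}, the commutator bound, and $\|Jq\|_{H^1}\les\kk$. Integrate in time and apply \eqref{RJ} at the two endpoints.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:lim}}

The functions $q_n=v_n/3$ are bounded in $C(I;L^2)$ by conservation of the norm. By Lemma \ref{LEM:mult}\,(i), the derivatives $\dt q_n$ are bounded in $C(I;H^{-3})$. Apply the Arzel\`a-Ascoli theorem to $\ip{q_n(\cdot)}f$ for $f$ in a countable dense subset of $H^3$, and pass to a diagonal subsequence. This yields a weakly continuous $q:I\to L^2$ such that \eqref{weak} holds with $v_*=3q$.

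Fix a test function $\phi$ and $\kk\ge\kk_0$, and let $J_0=\kk^2(\kk^2-\dx^2)^{-1}$. The symbols of $J_{\dl_n}$ are bounded by $1$ and converge pointwise to that of $J_0$. Hence, for each $t$, we have $J_{\dl_n}q_n(t)\rightharpoonup J_0q(t)$ in $L^2$. This sequence is bounded in $H^1$ by \eqref{J}. Rellich's theorem, together with the decay of $\phi'$ when $\M=\R$, gives
\[
\phi'J_{\dl_n}q_n(t)\longrightarrow\phi'J_0q(t)\qquad\text{strongly in }L^2.
\]
Also, $\LL_{\dl_n}\phi'\to-\phi'''$ in $L^2$. By dominated convergence, we may let $n\to\infty$ in \eqref{key}:
\[
\bigg|\ip{J_0q(t)-J_0q(0)}\phi-\int_0^t\ip{J_0q}{\phi'''-3q\phi'}\,dt'\bigg|\le C\kk^{-\frac12}.
\]
Now let $\kk\to\infty$. The contractions $J_0$ converge strongly to the identity on $L^2$, so
\[
\ip{q(t)-q(0)}\phi=\int_0^t\ip q{\phi'''-3q\phi'}\,dt'.
\]
By density of test functions in $H^3$, the function $v_*=3q$ is a weak solution of KdV.
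\qed

\section{Uniqueness for KdV: Gardner transform and modified energy}\label{SEC:uniq}

Let $q_1$ and $q_2$ be weak solutions of KdV on $I$, normalized as in \eqref{qeq}, with $q_1(0)=q_2(0)$ and $\|q_j(t)\|_{L^2}\le K$. Write $\Ai=\dt+\dx^3$. We will use the product rule
\begin{equation}\label{Leib}
\Ai(fg)=f\,\Ai g+g\,\Ai f+3(f'g')'.
\end{equation}
By mollification in $x$, it holds in the sense of distributions whenever $f,g\in L^\infty(I;H^1)$ and $\Ai f,\Ai g\in L^\infty(I;L^2)$.

\subsection{The Gardner transform}

\begin{lemma}\label{LEM:G}
There exist $\ld\ge1$ and real-valued functions $w_1,w_2$ on $I\times\M$, bounded in $H^1$ and Lipschitz in time in $H^{-2}$, such that $w_1(0)=w_2(0)$ and
\begin{equation}\label{Gard}
q_j=w_j'+\ld w_j+w_j^2,\qquad\Ai w_j=(3\ld w_j^2+2w_j^3)'.
\end{equation}
\end{lemma}

\begin{proof}
For $\ld\ge1$, let $S=(\dx+\ld)^{-1}$, that is, $Sf(x)=\int_0^\infty e^{-\ld y}f(x-y)\,dy$. This operator has norm at most $\ld^{-1}$ on $L^1$ and on $L^2$. Its symbol shows that $\|S\|_{L^2\to H^1}\le1$ and $\|S\|_{L^2\to L^\infty}\les\ld^{-\frac12}$. In particular,
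\[
\|Sf\cdot Sg\|_{L^2}\les\ld^{-\frac32}\|f\|_{L^2}\|g\|_{L^2}.
\]
Fix $\ld$ large in terms of $K$. For real $q$ with $\|q\|_{L^2}\le K$, the map $h\mapsto q-(Sh)^2$ is then a $\frac12$-contraction on the ball of radius $2K$ in real $L^2$. Let $h$ be its fixed point and put $W(q)=Sh$. The function $w=W(q)$ satisfies $q=w'+\ld w+w^2$ and $\|w\|_{L^\infty}\le\frac\ld4$, and $W$ is Lipschitz from the $L^2$-ball of radius $K$ into $H^1$. We set $w_j(t)=W(q_j(t))$.

It remains to derive the evolution equation. Drop the index $j$, let $\rho_\eps$ be a nonnegative mollifier in $x$, and put $q_\eps=\rho_\eps*q$. Then
\[
\Ai q_\eps-6q_\eps q_\eps'=r_\eps',\qquad r_\eps=3\big(\rho_\eps*(q^2)-q_\eps^2\big)\longrightarrow0\quad\text{in }L^1(I\times\M).
\]
We have $q_\eps\in W^{1,\infty}(I;H^k)$ for every $k$. The same is true of $w_\eps=W(q_\eps)$: for $k=1$ because $W$ is Lipschitz, and then by induction from $w_\eps=S(q_\eps-w_\eps^2)$. Let $e_\eps=\Ai w_\eps-6(\ld w_\eps+w_\eps^2)w_\eps'$. A direct computation with \eqref{Leib} gives the classical identity
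\[
(\dx+\ld+2w_\eps)e_\eps=\Ai q_\eps-6q_\eps q_\eps'=r_\eps'.
\]
Equivalently, $e_\eps=(1-\ld S)r_\eps-2S(w_\eps e_\eps)$. For almost every $t$, both $w_\eps$ and $e_\eps$ lie in $L^2$, so this formula shows that $e_\eps\in L^1$ and
\[
\|e_\eps\|_{L^1}\le2\|r_\eps\|_{L^1}+\tfrac12\|e_\eps\|_{L^1}.
\]
Hence $e_\eps\to0$ in $L^1(I\times\M)$. Since $w_\eps(t)\to w(t)$ in $H^1$ for each $t$, with a uniform bound, we conclude that
\[
w(t)=w(0)+\int_0^t(3\ld w^2+2w^3-w'')'\,dt'\qquad\text{in }H^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{PROP:uniq}}

By \eqref{Gard}, it suffices to show that $z=w_1-w_2$ vanishes. All norms below are spatial, and all bounds are uniform on $I$. We have $z(0)=0$ and
\[
\Ai z=(az)',\qquad a=3\ld(w_1+w_2)+2(w_1^2+w_1w_2+w_2^2),
\]
with $z$ and $a$ bounded in $H^1$. By \eqref{Gard}, $\Ai w_j$ is bounded in $L^2$. Thus \eqref{Leib} gives
\begin{equation}\label{aeq}
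\Ai a=F'+G,
\end{equation}
where $F=6\big((w_1')^2+w_1'w_2'+(w_2')^2\big)$ is bounded in $L^1$ and $G$ is bounded in $L^2$.

\medskip\noindent
\textbf{Step 1: the energy.}
Let $\PP_-$ be the projection onto frequencies $\xi<-1$, and put $b=\dx^{-1}\PP_-a$. Fix $N\ge1$ such that $\|b(t)\|_{L^\infty}\le N$ on $I$; implicit constants may depend on $N$. Let $\PP_+$ be the projection onto frequencies $\xi>N$. Write
\[
z=z_0+z_++\overline{z_+},\qquad z_+=\PP_+z,\qquad Z=\dx^{-1}z_+,
\]
so that $z_0$ is the part of $z$ with frequencies $|\xi|\le N$. Define
\[
\EE=\|z_0\|_{L^2}^2+\|D^{\frac12}Z\|_{L^2}^2+\frac23\im\int_\M bZ^2\,dx.
\]
Since $|\int bZ^2|\le N\|Z\|_{L^2}^2\le\|D^{\frac12}Z\|_{L^2}^2$, we have
\begin{equation}\label{coer}
\EE\sim\|z\|_{H^{-\frac12}}^2,\qquad\|Z\|_{H^{\frac12}}^2\les\EE.
\end{equation}

\medskip\noindent
\textbf{Step 2: its time derivative.}
We have $\Ai Z=\PP_+(az)$. By \eqref{Leib} and \eqref{aeq},
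\[
\Ai(Z^2)=3(z_+^2)'+2Z\,\PP_+(az),\qquad\Ai b=\PP_-F+\dx^{-1}\PP_-G.
\]
The functions $z_0$, $Z$, $Z^2$, and $b$ are bounded in $H^2$ and Lipschitz in time in $H^{-1}$. Hence $\EE$ is Lipschitz and may be differentiated by the product rule for almost every $t$. The terms containing $\dx^3$ cancel by skew-symmetry. Using $DZ=-iz_+$ and the fact that $a|z_+|^2$ is real, we get
\begin{align*}
\frac d{dt}\|z_0\|_{L^2}^2&=-2\int az\,z_0',\\
\frac d{dt}\|D^{\frac12}Z\|_{L^2}^2&=2\re\ip{az}{-iz_+}=2\im\int az_0z_++2\im\int az_+^2,\\
\frac d{dt}\int bZ^2&=-3\int az_+^2+\int FZ^2+\int(\dx^{-1}\PP_-G)Z^2+2\int bZ\,\PP_+(az).
\end{align*}
In the last line, $\PP_-$ has been removed from $a$ and $F$, because $z_+^2$ and $Z^2$ have frequencies $\xi\ge2$. The two terms containing $\int az_+^2$ cancel in $\frac d{dt}\EE$. We estimate the others by \eqref{prod} and \eqref{coer}:
\begin{align*}
\Big|\frac{d\EE}{dt}\Big|
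&\les\|az\|_{H^{-\frac12}}\big(\|z_0'\|_{H^{\frac12}}+\|bZ\|_{H^{\frac12}}\big)+\|az_0\|_{H^{\frac12}}\|z_+\|_{H^{-\frac12}}\\
&\quad+\|\dx^{-1}\PP_-G\|_{L^\infty}\|Z\|_{L^2}^2+\|F\|_{L^1}\|Z\|_{L^\infty}^2\\
&\les\EE+\|Z\|_{L^\infty}^2.
\end{align*}

\medskip\noindent
\textbf{Step 3: conclusion.}
For $M\ge2$, split the frequencies at $M$ and apply the Cauchy-Schwarz inequality:
\[
\|Z\|_{L^\infty}\les\int_{\xi>N}\frac{|\ft z(\xi)|}\xi\,d\xi\les(\log M)^{\frac12}\|z\|_{H^{-\frac12}}+M^{-1}\|z\|_{H^1}.
\]
When $\EE>0$, the choice $M=2+\EE^{-1}$ gives
\[
\Big|\frac{d\EE}{dt}\Big|\les\EE\log(2+\EE^{-1}).
\]
Since $\EE(0)=0$ and $\int_0^1\frac{dr}{r\log(2+r^{-1})}=\infty$, Osgood's lemma shows that $\EE=0$ on $I$. By \eqref{coer}, $z=0$, and therefore $q_1=q_2$. This completes the proof of Proposition \ref{PROP:uniq}, and with it that of Theorem \ref{THM:1}.
\qed

\begin{thebibliography}{99}

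\bibitem{ABFS} L.~Abdelouhab, J.\,L.~Bona, M.~Felland, J.-C.~Saut, \emph{Nonlocal models for nonlinear, dispersive waves}, Phys. D 40 (1989), 360--392.

\bibitem{AL} Y.~Alama Bronsard, T.~Laurens, \emph{On the convergence of explicit formulas for $L^2$ solutions to the Benjamin-Ono and continuum Calogero-Moser equations}, arXiv:2602.19046.

\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi, \emph{On the regularization mechanism for the periodic Korteweg-de Vries equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{Ba} R.~Badreddine, \emph{On the global well-posedness of the Calogero-Sutherland derivative nonlinear Schr\"odinger equation}, arXiv:2303.01087.

\bibitem{Bo} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{BG} H.~Brezis, T.~Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

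\bibitem{CHLO} A.~Chapouto, B.~Harrop-Griffiths, G.~Li, T.~Oh, \emph{On the singular nature of shallow-water convergence of the intermediate long wave equation on the real line}, arXiv:2602.20695.

\bibitem{CKV} A.~Chapouto, R.~Killip, M.~Vi\c{s}an, \emph{Bounded solutions of KdV: uniqueness and the loss of almost periodicity}, arXiv:2209.07501.

\bibitem{CLOP} A.~Chapouto, G.~Li, T.~Oh, D.~Pilod, \emph{Deep-water limit of the intermediate long wave equation in $L^2$}, Math. Res. Lett. 31 (2024); arXiv:2311.07997.

\bibitem{CLOZ} A.~Chapouto, G.~Li, T.~Oh, T.~Zhao, \emph{Shallow-water convergence of the intermediate long wave equation in $L^2$}, arXiv:2511.15905.

\bibitem{GK} J.~Gibbons, B.~Kupershmidt, \emph{A linear scattering problem for the finite depth equation}, Phys. Lett. A 79 (1980), 31--32.

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, M.~Vi\c{s}an, \emph{A priori bounds and equicontinuity of orbits for the intermediate long wave equation}, arXiv:2506.23868.

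\bibitem{IS} M.~Ifrim, J.-C.~Saut, \emph{The lifespan of small data solutions for Intermediate Long Wave equation (ILW)}, Comm. Partial Differential Equations (2025).

\bibitem{Jo} R.\,I.~Joseph, \emph{Solitary waves in a finite depth fluid}, J. Phys. A 10 (1977), L225--L227.

\bibitem{KLV} R.~Killip, T.~Laurens, M.~Vi\c{s}an, \emph{Sharp well-posedness for the Benjamin-Ono equation}, Invent. Math. 236 (2024), 999--1054.

\bibitem{KV} R.~Killip, M.~Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019), 249--305.

\bibitem{KVW} R.~Killip, M.~Vi\c{s}an, Y.~Wu, \emph{A Jost-Pais theorem for the intermediate long wave equation}, arXiv:2610.24966.

\bibitem{KKL} F.~Klaus, H.~Koch, B.~Liu, \emph{Well-posedness for the KdV hierarchy}, preprint (2023).

\bibitem{KKD} T.~Kubota, D.\,R.\,S.~Ko, L.\,D.~Dobbs, \emph{Weakly-nonlinear, long internal gravity waves in stratified fluids of finite depth}, J. Hydronautics 12 (1978), 157--165.

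\bibitem{Li} G.~Li, \emph{Deep-water and shallow-water limits of the intermediate long wave equation}, Nonlinearity 37 (2024), no.~7; arXiv:2207.12088.

\bibitem{MGK} R.\,M.~Miura, C.\,S.~Gardner, M.\,D.~Kruskal, \emph{Korteweg-de Vries equation and generalizations. II. Existence of conservation laws and constants of motion}, J. Math. Phys. 9 (1968), 1204--1209.

\bibitem{MPV} L.~Molinet, D.~Pilod, S.~Vento, \emph{Unconditional uniqueness for the modified Korteweg-de Vries equation on the line}, Rev. Mat. Iberoam. 34 (2018), 1563--1608.

\bibitem{Ou} Z.~Ouyang, \emph{Unconditional uniqueness of KdV and mKdV Green solutions at low regularity}, arXiv:2611.09885.

\bibitem{PW} P.~Perry, Y.~Wu, \emph{The direct scattering transform for the intermediate long wave equation}, arXiv:2609.32598.

\bibitem{Yu} V.\,I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963), 1032--1066.

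\bibitem{Zh} Y.~Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Internat. Math. Res. Notices 1997, no.~6, 271--283.

\end{thebibliography}

\end{document}
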